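\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\lie}{\pounds}
\newcommand{\clp}{\text{CLP}}
\newcommand{\bst}{\mathsf{b}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\grp}{\mathcal{G}}
\newcommand{\nx}{\mathcal{X}}
\newcommand{\dil}{\mathcal{D}}
\newcommand{\ent}{\mathcal{S}}
\newcommand{\flx}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}

\title{Integrable and unambiguous gravitational charges\\ from corner data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Speranza [arXiv:2202.00133] removed the ambiguities of the diffeomorphism charges in the extended phase space of Ciambelli, Leigh, and Pai by means of a variational principle. This required a choice of bounding hypersurface and produced a new obstruction to Hamilton's equation. We show that both can be avoided. For any covariant Lagrangian of a metric and tensor fields, with any number of derivatives, we construct a correction to the symplectic form that uses only the codimension-2 corner and cancels the Jacobson-Kang-Myers ambiguities. Every field-independent diffeomorphism is then Hamiltonian, the Poisson brackets represent the vector field algebra without extension, and only the universal corner symmetries carry charge. The correction is read off from logarithmic divergences that appear when the fields are rescaled according to their boost weight. The resulting boost charge is exactly Dong's entropy functional in $f(\text{Riemann})$ gravity, and in every polynomial metric theory it obeys the linearized second law along both null directions. In general relativity the flux takes Dirichlet form on both light sheets of the corner.
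\end{abstract}

\newpage

\section{Introduction}

A gravitational subregion carries charges for the diffeomorphisms that act at its corner, the boundary $S$ of a Cauchy slice $\Sigma$. Two difficulties stand in the way of treating these charges as observables. First, a diffeomorphism that moves $S$ usually violates Hamilton's equation, so its charge must be separated from a flux \cite{WZ}. Second, the Lagrangian and symplectic potential are subject to the Jacobson-Kang-Myers (JKM) ambiguities \cite{JKM,IW}, which change the charges without changing the dynamics.

Ciambelli, Leigh, and Pai (CLP) \cite{CLP} overcame the first difficulty by adding embedding fields to the phase space, building on \cite{DF,Sp18} (see also \cite{Freidel}). Speranza \cite{Sp22} showed that the second difficulty persists in their construction, and resolved it using the variational principle for the subregion \cite{HW,CFSS}. This resolution has three costs. It needs a hypersurface $\mathcal N$ through $S$, together with a preferred form of the flux on $\mathcal N$. It brings back an obstruction to Hamilton's equation. Finally, the charges close under the Barnich-Troessaert bracket \cite{BT}, which is the Poisson bracket only under a further assumption about the fluxes. Reference \cite{Sp22} left open whether $\mathcal N$ can be dispensed with. It also left open whether unambiguous charges in higher curvature theories can be integrable while realizing only the universal corner group
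\beq\label{eq:ecs}
\text{Diff}(S)\ltimes\big(\text{SL}(2,\mathbb R)\ltimes\mathbb R^2\big)^S
\eeq
of \cite{Sp18,CL,FOPS}.

Other approaches do not settle these questions. Homotopy operators select a symplectic potential for a given Lagrangian, but the charges still change when a total derivative is added to it \cite{FOPS,DGP}. The construction of \cite{CEH} uses a timelike boundary and makes all spacetime diffeomorphisms pure gauge. The unambiguous symplectic form of \cite{Kirklin} is not formulated as a local corner term.

In this work we answer both questions affirmatively. For every covariant theory of a metric and tensor fields in $D\geq3$ dimensions, we construct an extended symplectic form $\Omega$ and charges $H_\xi$ with the following properties.
\begin{enumerate}
\item[(i)] $\Omega$ differs from the CLP form by a local term on $S$. No hypersurface, normal frame, or boundary condition is chosen.
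\item[(ii)] $\Omega$ and $H_\xi$ are invariant under the JKM ambiguities.
\item[(iii)] For all field-independent vector fields, $-I_{\hat\xi}\Omega=\delta H_\xi$ and $\{H_\xi,H_\zeta\}=H_{[\xi,\zeta]}$.
\item[(iv)] $H_\xi$ depends only on the value of $\xi$ on $S$ and on the traceless normal block of its first derivative, which are the parameters of \eqref{eq:ecs}.
\item[(v)] In $f(\text{Riemann})$ theories, $2\pi$ times the boost charge equals Dong's functional \cite{Dong} on every surface, with no stationarity assumption. In every metric theory polynomial in the curvature and its derivatives, the boost charge obeys the linearized second law on both future and past horizons.
\end{enumerate}

As in \cite{Sp22}, the resolution rests on criteria that single out one corner term. Here they are stated in section \ref{sec:ambig}, uniformly for all theories. One of them is a convention, which concerns only boost-invariant data and has no effect on (v). In general it includes a finite-dimensional choice for metric terms with exactly $D$ derivatives in the Lagrangian. This choice is not needed for orientation-independent theories when $D=4$ or $D$ is odd.

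The construction borrows two ideas. Grading fields by boost weight is due to Iyer and Wald \cite{IW} and Wall \cite{Wall}. Extracting corner quantities from logarithmic divergences comes from the replica derivations of holographic entropy \cite{LM,Dong,Camps}. Entropy functionals obeying a linearized second law were constructed in \cite{Wall,BDDKPR,HKR}, and shown to be JKM invariant to first order in \cite{WY}. The new step is to apply these ideas to the symplectic potential itself. This gives a nonlinear symplectic structure in which such a functional is a Hamiltonian.

Section \ref{sec:ext} reviews the extended phase space. Section \ref{sec:gauge} gives a family of corner terms satisfying (i), (iii), and (iv), and section \ref{sec:ambig} selects a member satisfying (ii). Section \ref{sec:entropy} derives (v), and section \ref{sec:WZ} relates the translation charges to the Wald-Zoupas procedure.

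\subsection{Notation and assumptions}

We follow the field space notation of \cite{Sp22}. The exterior derivative, contraction, and Lie derivative are $\delta$, $I$, $L$ on field space and $d$, $i$, $\lie$ on spacetime. The fields $\phi=(g,\psi)$ are a Lorentzian metric and a collection of tensors, and $I_{\hat\xi}\delta\phi=\lie_\xi\phi$. Spacetime is oriented and time oriented, and $\Sigma$ is compact and spacelike. A \emph{local} quantity is a smooth function of finitely many derivatives of the fields, defined for all values of $\psi$ and of those derivatives. The Lagrangian, symplectic potential, and ambiguity terms are all taken to be local and covariant.

\section{Corner terms in the extended phase space}
\label{sec:ext}

The Lagrangian $L$ determines the field equations $E$, the symplectic potential $\theta$, the Noether potential $Q_\xi$, and the constraints $C_\xi$ through the off-shell identities \cite{IW,IW95}
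\beq\label{eq:basic}
\delta L=E\cdot\delta\phi+d\theta,\qquad I_{\hat\xi}\theta-i_\xi L=dQ_\xi+C_\xi .
\eeq
The JKM ambiguities are the shifts
\beq\label{eq:jkm}
L\to L+d\mu,\qquad \theta\to\theta+\delta\mu+d\nu,\qquad Q_\xi\to Q_\xi+i_\xi\mu+I_{\hat\xi}\nu ,
\eeq
together with exact terms in $Q_\xi$, which integrate to zero on $S$.

The embedding field $X$ locates $\Sigma$ in spacetime. Its variation is a vector-valued one-form $\chi$ with $I_{\hat\xi}\chi=-\xi$, and $\delta\int_\Sigma\alpha=\int_\Sigma(\delta\alpha+\lie_\chi\alpha)$. The CLP potential and symplectic form are \cite{CLP,Sp22}
\beq\label{eq:clp}
\Theta_\clp=\int_\Sigma(\theta+i_\chi L),\qquad
\Omega_\clp=\int_\Sigma\delta\theta+\int_S\Big(i_\chi\theta+\tfrac12 i_\chi i_\chi L\Big).
\eeq
On shell, $\Omega_\clp=\delta\Theta_\clp$, and it depends on $X$ only through the corner embedding $x=X|_S$. Off shell we take \eqref{eq:clp} as the definition of $\Omega_\clp$. It then differs from $\delta\Theta_\clp$ by $\int_\Sigma i_\chi(E\cdot\delta\phi)$, which is unambiguous. Under \eqref{eq:jkm},
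\beq\label{eq:clpshift}
\Theta_\clp\to\Theta_\clp+\delta\int_\Sigma\mu+\int_S(\nu-i_\chi\mu).
\eeq

Let $B$ be a one-form that is local on $S$, built from $\phi$ and $x$, and invariant under field-independent diffeomorphisms. Define
\beq\label{eq:Omega}
\Theta=\Theta_\clp-B,\qquad\Omega=\Omega_\clp-\delta B,\qquad H_\xi=I_{\hat\xi}\Theta=\int_SQ_\xi-I_{\hat\xi}B ,
\eeq
where the last equality holds on shell. Since $L_{\hat\xi}\Theta=0$ and $[\hat\xi,\hat\zeta]=-\widehat{[\xi,\zeta]}$, Cartan's formulas give
\beq\label{eq:ham}
-I_{\hat\xi}\Omega=\delta H_\xi,\qquad \{H_\xi,H_\zeta\}=-I_{\hat\xi}\delta H_\zeta=H_{[\xi,\zeta]} .
\eeq
Thus any invariant $B$ has property (iii). The obstruction found in \cite{Sp22} is the failure of $L_{\hat\xi}B$ to vanish for a corner term built from the background hypersurface $\mathcal N$. Our task is to build an invariant $B$ from $S$ alone that absorbs the last term of \eqref{eq:clpshift}.

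\section{Normal gauge for embedding fields}
\label{sec:gauge}

Let $k$ and $l$ be null normals to the corner with $g(k,l)=1$, and let $y^i$ be coordinates on $S$. The normal exponential map
\beq
\nx(u,v,y)=\exp_{x(y)}(vk+ul)
\eeq
extends $x$ off the corner. We label the normals so that the volume form is $\epsilon=\sqrt{-g}\,dv\wedge du\wedge d^{D-2}y$, with $S$ given its boundary orientation. Indices $A$ run over $u,v$. Only finitely many derivatives at $S$ will be used, so we regard $\Phi=\nx^*\phi$ as a formal power series in $u,v$ and call it the \emph{corner data}. By the Gauss lemma, the pulled back metric is characterized by $g(u\partial_u+v\partial_v,\cdot)=d(uv)$. The general solution is
\beq\label{eq:fermi}
g=2\,du\,dv+q_{ij}\,dy^idy^j+2U_i\,\kappa\,dy^i+T\kappa^2,\qquad \kappa=v\,du-u\,dv,
\eeq
with $q_{ij},U_i,T$ functions of $(u,v,y)$. We write $K_{ij}=\frac12\partial_vq_{ij}$ and $\bar K_{ij}=\frac12\partial_uq_{ij}$ on $S$.

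The variation of $\nx$ defines the vector-valued one-form $\varpi=\nx_*^{-1}\delta\nx$, which reduces to $\chi$ on $S$ and satisfies
\beq\label{eq:delPhi}
\nx^*\delta\phi=\delta\Phi-\lie_\varpi\Phi .
\eeq
Both $\Phi$ and $\varpi$ are invariant under field-independent spacetime diffeomorphisms. Moreover $I_{\hat\xi}\delta\Phi=0$ and $I_{\hat\xi}\varpi=-\xi$, with $\xi$ expressed in normal coordinates.

The remaining coordinate freedom is the group $\grp=\text{Diff}(S)\ltimes C^\infty(S)$. Its second factor consists of the local boosts $(u,v)\to(e^{-\alpha(y)}u,e^{\alpha(y)}v)$, generated by multiples of $\bst=v\partial_v-u\partial_u$. By a \emph{corner form} we mean the integral over $S$ of a $\grp$-covariant density that is local in $\Phi$ and $\delta\Phi$.

For a vector field $\xi$, set
\beq
\xi_\parallel=r(\xi)\,\bst+\xi^i|_S\,\partial_i,\qquad r(\xi)=\tfrac12(\partial_v\xi^v-\partial_u\xi^u)|_S .
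\eeq
This is the part of $\xi$ that commutes with both $u\partial_u$ and $v\partial_v$, with the multiple of $u\partial_u+v\partial_v$ removed. Because $\grp$ preserves these two vector fields, $\xi\mapsto\xi_\parallel$ is a $\grp$-equivariant projection onto the Lie algebra of $\grp$.

Given a corner one-form $\beta$ and a covariant normal covector density $p_A[\Phi]$, we define
\beq\label{eq:B}
B=\beta\big(\delta\Phi-\lie_{\varpi_\parallel}\Phi\big)-\int_SQ_{\varpi-\varpi_\parallel}+\int_Sp_A\varpi^A .
\eeq
A field-dependent rescaling of $k$ and $l$ acts by $\grp$, and in addition shifts $\varpi$ by $w=\delta\alpha\,\bst$ and $\delta\Phi$ by $\lie_w\Phi$. These shifts cancel in each term of \eqref{eq:B}. Hence $B$ depends only on $\phi$ and $x$, and it is diffeomorphism invariant. This gives (i) and (iii). The charges \eqref{eq:Omega} become
\beq\label{eq:H}
H_\xi=\int_SQ_{\xi_\parallel}-\beta(\lie_{\xi_\parallel}\Phi)+\int_Sp_A\xi^A
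=\int_S\big(s\,r(\xi)+j_i\xi^i+p_A\xi^A\big),
\eeq
where $s$ and $j_i$ are obtained by integrating by parts. This gives (iv). It remains to choose $\beta$ and $p_A$.

To do so, we decompose $\Phi$ into eigenvectors of $\lie_\bst$. The integer eigenvalue is the \emph{boost weight}. For example, $K_{ij}$ has weight $1$ and $\kappa$ has weight $0$. We write $\Phi=\Phi_++\Phi_0+\Phi_-$ according to the sign of the weight, and $\Pi\Phi=\Phi_0$. Let $V_+$ multiply a component of weight $m$ by $\max(m,0)$, and let $V_-$ multiply it by $\max(-m,0)$. These maps generate flows that preserve the form \eqref{eq:fermi} and commute with $\grp$. They obey
\beq
V_+-V_-=\lie_\bst,\qquad V_+V_-=0 .
\eeq
Corner forms are boost invariant, so $L_{V_+}$ and $L_{V_-}$ agree on them. We call this common operator $W$.

On the locus $\Phi_+=0$, the boost that multiplies weight $m$ by $t^m$ converges to $\Pi$ as $t\to\infty$. It follows that, when pulled back to this locus, a form $\alpha$ of weight zero equals $\Pi^*\alpha$ and a form of positive weight vanishes. The map $\lambda^{V_+}$ is polynomial in $\lambda$ on each finite jet and projects onto this locus at $\lambda=0$. For corner forms with $\Pi^*\alpha=0$ we may therefore define
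\beq\label{eq:Winv}
W^{-1}\alpha=\int_0^1\frac{d\lambda}{\lambda}\,(\lambda^{V_+})^*\alpha .
\eeq
This inverts $W$ on such forms, and $W^{-1}W=1-\Pi^*$ on all corner forms. Both $W$ and $W^{-1}$ commute with $\delta$ and $I_{V_\pm}$.

\section{Resolving the ambiguities at the corner}
\label{sec:ambig}

\subsection{Logarithmic divergences}

The shift $\theta\to\theta+d\nu$ changes the integral of $\theta$ only by a boundary term. We can detect this term by making the fields mildly singular at $S$. Consider the deformation
\beq\label{eq:deform}
\Phi_\vep=\Phi+\vep_+\log v\;V_+\Phi+\vep_-\log u\;V_-\Phi ,
\eeq
which preserves the form \eqref{eq:fermi}. It is used only as a formal device, to first order in each of $\vep_\pm$.

Substitute $\Phi_\vep$ and $\delta\Phi_\vep$ into a local spacetime form $\alpha$. By the Leibniz rule, the coefficients of $\vep_+$, $\vep_-$, and $\vep_+\vep_-$ are respectively
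\begin{gather}
\log v\,L_{V_+}\alpha+\alpha^+,\qquad \log u\,L_{V_-}\alpha+\alpha^-,\label{eq:first}\\
\log u\log v\,L_{V_+}L_{V_-}\alpha+\log v\,L_{V_+}\alpha^-+\log u\,L_{V_-}\alpha^++\alpha^{+-}.\label{eq:second}
\end{gather}
Here $\alpha^+$, $\alpha^-$, and $\alpha^{+-}$ are Laurent series without logarithms. The first has poles only in $v$, and the second only in $u$.

For a $(D-1)$-form $\alpha$, let $\res_+\alpha$ be the integral over $S$ of the coefficient of $dv/v$ in the pullback of $\alpha^+$ to $u=0$. Define $\res_-\alpha$ in the same way from the coefficient of $du/u$ in $\alpha^-$ on $v=0$. For a $D$-form, let $\res_{+-}\alpha$ be the integral of the coefficient of $\frac{dv}{v}\wedge\frac{du}{u}$ in $\alpha^{+-}$.

These residues commute with $\delta$. They are annihilated by $\Pi^*$, since the deformation is trivial on boost-invariant data. They are corner forms whenever $\alpha$ is covariant. Indeed, a local boost shifts $\log v$ and $\log u$ by smooth functions of $y$. This adds a regular piece to the deformation, which cannot produce the pole being extracted.

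Now apply $d$ to \eqref{eq:first} and \eqref{eq:second}. The derivative of a Laurent series has no residue, apart from total derivatives along $S$. Only the derivatives of the explicit logarithms contribute, and we find
\beq\label{eq:resd}
\res_\pm(d\nu)=W\!\int_S\nu,\qquad \res_{+-}(d\alpha)=W(\res_-\alpha-\res_+\alpha).
\eeq
Applying $\res_{+-}$ to $\delta L=E\cdot\delta\phi+d\theta$ then gives
\beq\label{eq:Gamma}
\Gamma\equiv W^{-1}\res_{+-}(E\cdot\delta\phi)=\res_+\theta-\res_-\theta+\delta W^{-1}\res_{+-}L .
\eeq
The one-form $\Gamma$ is determined by the field equations and so is unambiguous.

\subsection{The corner term}

The residues $\res_\pm\theta$ measure the logarithmic divergences of the deformed potential on the two light sheets of $S$. According to \eqref{eq:resd}, a corner term $\beta$ subtracts $W\beta$ from both. Up to total variations, the remaining divergences are
\beq
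\mathcal A_\pm=\res_\pm\theta\pm\tfrac12\,\delta W^{-1}\res_{+-}L-W\beta .
\eeq
Since $\mathcal A_+-\mathcal A_-=\Gamma$, they cannot both vanish unless $\Gamma$ does. We divide the requirement between the two light sheets.

\medskip
\noindent\emph{First criterion: $\mathcal A_+$ vanishes on variations of negative weight, $\mathcal A_-$ vanishes on variations of positive weight, and $\mathcal A_++\mathcal A_-$ vanishes on variations of weight zero.}
\medskip

\noindent Let $\sigma$ act on one-forms by $(\sigma\alpha)(\delta\Phi)=\alpha(\delta\Phi_+-\delta\Phi_-)$. The criterion is then $\mathcal A_++\mathcal A_-=\sigma\Gamma$. It determines $\beta-\Pi^*\beta$ uniquely:
\beq\label{eq:beta1}
\beta-\Pi^*\beta=\tfrac12W^{-1}\big(\res_+\theta+\res_-\theta-\sigma\Gamma\big).
\eeq
By \eqref{eq:resd}, the ambiguity \eqref{eq:jkm} shifts this by $(1-\Pi^*)\int_S\nu$ plus a total variation.

We fix $\Pi^*\beta$ by repeating the argument with a different rescaling, whose choice is a convention. Let $Z$ generate
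\beq\label{eq:scale}
g\to\lambda^{-2}g,\qquad\psi\to\lambda^{D-1-n}\psi ,
\eeq
where $n$ is the number of lower indices of $\psi$ minus the number of upper ones. Let $\res_0$ be the average of $\res_+$ and $\res_-$, computed with $V_\pm$ replaced by $Z$ in \eqref{eq:deform}. The dilation $(u,v)\to(\lambda u,\lambda v)$ restores the form \eqref{eq:fermi} after \eqref{eq:scale}, and does not affect the integral of a covariant form over $S$. The combined map $M_\lambda$ acts on corner data and commutes with $\grp$ and $\Pi$. If $\dil$ is its generator on corner forms, the argument for \eqref{eq:resd} gives $\res_0(d\nu)=\dil\int_S\nu$.

To invert $\dil$, take the density of a corner form $\alpha$ at a point, and dilate the $y^i$ about that point as well. By covariance, the density of $M_\lambda^*\alpha$ is $\lambda^{2-D}$ times the density of $\alpha$ evaluated on the components $g_{ab}(\lambda u,\lambda v,\lambda y)$ and $\lambda^{D-1}\psi(\lambda u,\lambda v,\lambda y)$. The latter is smooth up to $\lambda=0$. Taylor's theorem therefore gives
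\beq
\alpha=\sum_{m=2-D}^{0}\alpha_m+\alpha_>,\qquad \dil\alpha_m=m\alpha_m,\qquad M_\lambda^*\alpha_>=O(\lambda).
\eeq
The term $\alpha_0$ is independent of $\psi$ and $\delta\psi$, and is a polynomial containing exactly $D-2$ derivatives. The operator
\beq
\dil^{-1}\alpha=\sum_{m<0}\frac{\alpha_m}{m}+\int_0^1\frac{d\lambda}{\lambda}\,M_\lambda^*\alpha_>
\eeq
commutes with $\delta$ and satisfies $\dil^{-1}\dil\alpha=\alpha-\alpha_0$. Hence $\Pi^*\dil^{-1}\res_0\theta$ shifts under \eqref{eq:jkm} by $\Pi^*\int_S(\nu-\nu_0)$ plus a total variation, where $\nu_0$ is the purely metric part of $\nu$ with $D-2$ derivatives.

The term $\Pi^*\int_S\nu_0$ often vanishes. Suppose that $L$, $\theta$, $\mu$, and $\nu$ involve the orientation only through one overall factor of $\epsilon$. For odd $D$ there is then no $\nu_0$, since a tensor $\nu^{ab}$ built from the metric and its variation contains an even number of derivatives. For $D=4$, the component $\nu_0^{uv}$ is odd under $u\leftrightarrow v$. The only odd boost-invariant data with at most two derivatives are $U_i|_S$ and its first derivative along $S$. Local boosts shift $U_i$ by a gradient, so the only allowed density is $\sqrt q\,\nabla^i\delta U_i$, which integrates to zero.

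In general we proceed as follows. Let $\theta_0$ be the purely metric Taylor coefficient of $\theta$ with $D-1$ derivatives. It lies in a finite-dimensional space, and it shifts by $\delta\mu_0+d\nu_0$. On the subspace of such shifts, define
\beq
c(\delta\mu_0+d\nu_0)=\Pi^*\!\int_S\nu_0\quad\text{modulo closed corner forms},
\eeq
and extend $c$ linearly by setting it to zero on a fixed complement. To see that $c$ is well defined, suppose $\delta\mu_0+d\nu_0=0$, so that $d\delta\nu_0=0$. Split one of the two variations in $\delta\nu_0$ into pieces supported in small balls. Each piece gives a closed $(D-2)$-form of compact support in a $D$-ball, which is the derivative of a compactly supported form. Hence $\delta\int_S\nu_0=0$, as required. In the cases of the previous paragraph, $c=0$.

\medskip
\noindent\emph{Second criterion: on boost-invariant data,}
\beq\label{eq:beta2}
\Pi^*\beta=\Pi^*\dil^{-1}\res_0\theta+c(\theta_0).
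\eeq

Equations \eqref{eq:beta1} and \eqref{eq:beta2} define $\beta$. Adding up the three shifts found above, we obtain
\beq\label{eq:betashift}
\beta\to\beta+\int_S\nu+\eta ,
\eeq
where $\eta$ is a closed corner form. Such a form carries no charge. For $w$ in the Lie algebra of $\grp$, we have $\delta I_{\hat w}\eta=L_{\hat w}\eta=0$, so $I_{\hat w}\eta$ is constant on the convex set of corner data. Invariance then makes it vanish when $w$ is a commutator. Commutators span $\text{Vect}(S)\ltimes C^\infty(S)$, and therefore $I_{\hat w}\eta=0$.

\subsection{The translation charges}

Let $\zeta$ be a normal vector field on $S$, and let $\tilde\zeta$ be the field space vector that displaces $x$ by $\zeta$ while holding $\phi$ fixed. For a variation $\delta\Phi$ at fixed $\nx$, define the flux
\beq\label{eq:flux}
\flx_\zeta(\delta\Phi)=I_{\delta\Phi}I_{\tilde\zeta}\,\Omega .
\eeq
The bulk term of $\Omega$ does not contribute, so this is a local expression on $S$, defined off shell. The form $\delta\varpi$ is quadratic in $\varpi$, and $\varpi$ vanishes on $\delta\Phi$. It follows that
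\beq\label{eq:fluxp}
\flx_\zeta=\flx^0_\zeta+\int_S\zeta^A\,\delta p_A ,
\eeq
where $\flx^0_\zeta$ is the flux computed with $p_A=0$.

\medskip
\noindent\emph{Third criterion: for all functions $h$ on $S$,} $\ \flx_{h\partial_v}(V_+\Phi)=0=\flx_{h\partial_u}(V_-\Phi)$.
\medskip

\noindent Integrating by parts, write $\flx^0_{h\partial_v}(V_+\Phi)=\int_Sh\,n_v$. The density $n_v$ is covariant with weight $1$, so it vanishes when $\Phi_+=0$. The criterion reads $L_{V_+}p_v=-n_v$. Since $p_v$ also has weight $1$, the unique solution is
\beq\label{eq:p}
p_v=-\int_0^1\frac{d\lambda}{\lambda}\,(\lambda^{V_+})^*n_v .
\eeq
The same formula with $V_-$ gives $p_u$. All three criteria are symmetric under the exchange of $u$ and $v$, so neither light sheet is preferred.

\subsection{Invariance of the charges}

We can now verify (ii). First hold $p_A$ fixed. Inserting \eqref{eq:jkm} and \eqref{eq:betashift} into \eqref{eq:B}, the change in $B$ is
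\begin{align}
&\int_S\Big(\nu(\delta\Phi-\lie_{\varpi_\parallel}\Phi)-i_{\varpi-\varpi_\parallel}\mu-\nu(\lie_{\varpi-\varpi_\parallel}\Phi)\Big)+\eta\nonumber\\
&\qquad=\int_S\Big(\nu(\delta\Phi-\lie_\varpi\Phi)-i_\varpi\mu\Big)+\eta
=\int_S(\nu-i_\chi\mu)+\eta .
\end{align}
The first equality holds because $\varpi_\parallel$ is tangent to $S$, so that $i_{\varpi_\parallel}\mu$ pulls back to zero. The second is \eqref{eq:delPhi}. Comparison with \eqref{eq:clpshift} gives
\beq
\Theta\to\Theta+\delta\int_\Sigma\mu-\eta .
\eeq
The added terms are closed and have zero contraction with every $\hat\xi$. Thus, at fixed $p_A$, the charges are unchanged and $\Omega$ is unchanged even off shell. The third criterion refers only to $\Omega$ and has a unique solution, so $p_A$ is unchanged as well. This completes the derivation of (i)--(iv).

\section{The boost charge and gravitational entropy}
\label{sec:entropy}

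The total boost charge is the value of $H_\xi$ for $\xi=\bst$,
\beq
\ent=\int_Ss=\int_SQ_\bst-I_{\hat\bst}\beta .
\eeq
Since $\Pi\lie_\bst\Phi=0$, the term $\Pi^*\beta$ drops out, and $\ent$ is independent of the second criterion. On boost-invariant data, $2\pi\ent$ is the Wald entropy. For general data we use $I_{\hat\bst}=I_{V_+}-I_{V_-}$, and evaluate $W\beta$ from $\mathcal A_-=0$ on $V_+\Phi$ and from $\mathcal A_+=0$ on $V_-\Phi$. This gives
\beq\label{eq:S}
\ent=\int_SQ_\bst+W^{-1}\big(I_{V_-}\res_+\theta-I_{V_+}\res_-\theta+\res_{+-}L\big).
\eeq

\subsection{$f(\text{Riemann})$ gravity}

Let $L=f(g,R)\,\epsilon$ and $P^{abcd}=\partial f/\partial R_{abcd}$. We may take $\theta=\theta^ai_{\partial_a}\epsilon$ with \cite{IW}
\beq\label{eq:thetaf}
\theta^a=2P^{abcd}\nabla_d\delta g_{bc}-2\,\delta g_{bc}\nabla_dP^{abcd},
\eeq
for which $\int_SQ_\bst=-4\int_S\sqrt q\,P^{uvuv}$.

We first locate the poles. The map $V_+$ acts on the coefficients $q_{ij},U_i,T$ in \eqref{eq:fermi}, and every monomial in $u,v$ of positive weight is divisible by $v$. So $V_+g=v\,\gamma$ with $\gamma$ regular. On $S$, the only nonzero components of $\gamma$ are $\gamma_{ij}=2K_{ij}$. A pole can arise from $\gamma\,v\log v$ only through two $v$ derivatives. The metric and connection therefore have no poles. The curvature, which contains $R_{vavb}=-\frac12\partial_v^2g_{ab}+\dots$ for $a,b\neq v$, has a simple pole.

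Its residue on $S$ is $-\mathsf X_+$, where $\mathsf X_+$ is the algebraic curvature tensor whose only independent nonzero components are $(\mathsf X_+)_{vivj}=K_{ij}$. Likewise the $\vep_-$ deformation has residue $-\mathsf X_-$, with $(\mathsf X_-)_{uiuj}=\bar K_{ij}$. The curvature has no $1/(uv)$ pole at order $\vep_+\vep_-$, since that would require four derivatives. Hence
\beq\label{eq:J}
\res_{+-}L=J\equiv\int_S\sqrt q\,f''(\mathsf X_+,\mathsf X_-),\qquad
f''(\mathsf X_+,\mathsf X_-)=16\,\frac{\partial^2f}{\partial R_{vivj}\,\partial R_{ukul}}K_{ij}\bar K_{kl}.
\eeq

Next take $\delta g=V_-g=u\bar\gamma$. This variation is unaffected by the $\vep_+$ deformation, and it vanishes on $u=0$. There \eqref{eq:thetaf} reduces to $\theta^u=-2P^{ubuc}\bar\gamma_{bc}$, which on $S$ is $-P^{abcd}(\mathsf X_-)_{abcd}$. The simple pole of $P$ gives $\theta^u$ the residue $+f''(\mathsf X_+,\mathsf X_-)$. The pullback of $\theta$ to $u=0$ is $-\theta^u\sqrt q\,dv\wedge d^{D-2}y$, so $I_{V_-}\res_+\theta=-J$. The pullback to $v=0$ is $+\theta^v\sqrt q\,du\wedge d^{D-2}y$, so the same calculation gives $I_{V_+}\res_-\theta=J$.

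The three terms in \eqref{eq:S} therefore sum to $-J$. The map $\lambda^{V_+}$ multiplies $K_{ij}$ by $\lambda$ and leaves $\bar K_{ij}$ fixed, and so \eqref{eq:Winv} yields
\beq\label{eq:Dong}
2\pi\ent=-2\pi\int_S\sqrt q\left[4P^{uvuv}+16\,K_{ij}\bar K_{kl}\int_0^1d\lambda\left(\frac{\partial^2f}{\partial R_{vivj}\,\partial R_{ukul}}\right)_{\lambda^{V_+}\Phi}\right].
\eeq

For polynomial $f$, expand the second derivative in the Taylor coefficients of \eqref{eq:fermi}. A monomial whose factors of positive weight have total weight $m$ is multiplied by $1/(1+m)$. The monomial has weight zero overall, so $m$ is half the sum of the absolute weights of its factors. Thus $K_{ij}$, $\bar K_{ij}$, and the curvature components with an odd number of normal indices each count $\frac12$, while $\partial_v^2q_{ij}$ and $\partial_u^2q_{ij}$ each count $1$. This is the definition of Dong's coefficient $q_\alpha$.

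With $z=\sqrt2\,v$, $\bar z=\sqrt2\,u$, and Euclidean Lagrangian $-f$, equation \eqref{eq:Dong} is precisely equation (1.3) of \cite{Dong}. Dong's functional is therefore the Noether charge that generates boosts of the corner. In Lovelock gravity it reduces to the Jacobson-Myers functional \cite{JM}, as shown in \cite{Dong}.

\subsection{The linearized second law}

Now let $L$ be any metric Lagrangian that is polynomial in the curvature and its covariant derivatives, with $E\cdot\delta\phi=E^{ab}\delta g_{ab}\,\epsilon$. We use the following published result \cite{Wall,BDDKPR,HKR}; see equation (9) and section 3.2 of \cite{HKR}. On a null hypersurface with affine parameter $v$ there is an off-shell identity
\beq\label{eq:wall}
2\sqrt q\,E_{vv}=\partial_v^2s_W+\partial_v\partial_is_W^i+F .
\eeq
The quantities on the right are local in the Gaussian null components of the metric, and each term of $F$ has at least two factors of positive weight. The density $s_W$ has weight zero, and $2\pi\int s_W$ is the Wald entropy on boost-invariant data. The identity applies to the hypersurface $u=0$ of any metric of the form \eqref{eq:fermi}, including the deformed one. We will show that $\ent-\int_Ss_W$ vanishes to second order in $\Phi_+$.

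We begin by expressing $\ent$ in terms of the field equations. Since $\bst$ is tangent to $u=0$, the form $i_\bst L$ pulls back to zero there. Also, $\lie_\bst\Phi_\vep$ differs from the deformation of $\lie_\bst\Phi$ by regular terms, which have no residue. Equations \eqref{eq:basic} and \eqref{eq:resd} therefore give
\beq
I_{\hat\bst}\res_+\theta=W\!\int_SQ_\bst+\res_+C_\bst .
\eeq
Combining this with \eqref{eq:Gamma} and \eqref{eq:S}, we obtain
\beq\label{eq:WS}
W\ent=-\res_+C_\bst+I_{V_+}\Gamma .
\eeq

The constraint current is $C^a_\xi=-2E^{ab}\xi_b$, so the pullback of $C_\bst$ to $u=0$ is $2v\sqrt q\,E_{vv}\,dv\wedge d^{D-2}y$. Insert \eqref{eq:wall}. The second term integrates to zero. The first gives $v\partial_v^2s_W=\partial_v(v\partial_vs_W-s_W)$, whose residue is $-L_{V_+}\int_Ss_W$ by the argument for \eqref{eq:resd}. Hence
\beq\label{eq:diff}
L_{V_+}\Big(\ent-\int_Ss_W\Big)=-\res_+\big(vF\,dv\wedge d^{D-2}y\big)+I_{V_+}\Gamma .
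\eeq

Both terms on the right are of second order in $\Phi_+$. In the first, the deformation acts on one factor of $F$ and is linear in $\Phi_+$. At least one factor of positive weight is left undeformed, and all of its Taylor coefficients in $v$ vanish when $\Phi_+=0$. In the second, $I_{V_+}\Gamma=W^{-1}\res_{+-}(E\cdot V_+\Phi)$. A pole in $v$ arises only when the $\vep_+$ deformation acts on $E$, which supplies one factor of $\Phi_+$, and $V_+\Phi$ supplies another.

The operation \eqref{eq:Winv} preserves second-order vanishing, and $\Pi^*(\ent-\int_Ss_W)=0$ because both terms reduce to the Wald entropy over $2\pi$. This proves the claim.

Consider now a bifurcate Killing horizon $u=0$. The Killing flow carries any cut toward the bifurcation surface, so the data of weight $m$ on the cut equal $e^{-mt}$ times quantities that remain bounded as $t\to\infty$. Therefore $\Phi_+=0$ on every cut, and $\ent$ agrees with $\int s_W$ to first order in perturbations. For the cuts $S_v$ of constant affine parameter, \eqref{eq:wall} becomes
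\beq\label{eq:second-law}
\partial_v^2\,\delta\ent(S_v)=2\int_{S_v}\sqrt q\,\delta E_{vv}.
\eeq

With a first-order source, $2\,\delta E_{ab}=-T_{ab}$, the right side is nonpositive when the null energy condition holds. If $\partial_v\delta\ent\to0$ at late times, then $\partial_v\delta\ent\geq0$. Because the construction is symmetric in $u$ and $v$, the same functional satisfies \eqref{eq:second-law} on the horizon $v=0$, with $u$ in place of $v$. This completes the derivation of (v).

\section{Wald-Zoupas flux}
\label{sec:WZ}

Wald and Zoupas \cite{WZ} require the flux to vanish for all perturbations of a stationary background. The third criterion implies a version of this condition in every theory. Suppose $\Phi_+=0$. The form $\flx_{h\partial_v}$ has weight $1$, so it vanishes on variations with $\delta\Phi_+=0$. Differentiating $\flx_{h\partial_v}(V_+\Phi)=0$ at $\Phi_+=0$ gives $\flx_{h\partial_v}(V_+\delta\Phi)=0$, and $V_+$ is invertible on positive weights. Thus $\flx_{h\partial_v}$ vanishes for all $\delta\Phi$.

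In particular, let $S$ be a cut of a bifurcate Killing horizon whose generator $\xi$ preserves all the fields. Then $\hat\xi=-\tilde\xi$ at the corner. Using $L_{\hat\xi}B=0$ in \eqref{eq:Omega}, we find for variations at fixed $\nx$ that
\beq
\delta H_\xi=\int_S(\delta Q_\xi-i_\xi\theta)+\flx_\xi=\int_S(\delta Q_\xi-i_\xi\theta).
\eeq
Up to a factor of the temperature, the right side is the variation of the dynamical entropy of Hollands, Wald, and Zhang \cite{HWZ}. The corner charges therefore contain both Wall's entropy, as the boost charge, and the dynamical entropy, as the charge of the Killing field. For related work on the latter as a Noether charge, see \cite{SST}.

Finally we evaluate the charges for general relativity, $f=(R-2\Lambda)/16\pi G$. Since $V_\pm g$ vanishes on $S$ and $\theta$ contains only one derivative, $\res_\pm\theta=0$. Also $\res_{+-}L=0$ by \eqref{eq:J}, and $\theta_0=0$. The residue $\res_0\theta$ contains no derivatives, so it is a multiple of $\delta\int_S\sqrt q$. Hence $\beta$ is exact and can be dropped.

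In the coordinates \eqref{eq:fermi}, the Komar form on $S$ is
\beq
Q_\xi=\frac{\sqrt q}{16\pi G}(\partial_v\xi_u-\partial_u\xi_v)=\frac{\sqrt q}{8\pi G}\big(r(\xi)+U_i\xi^i\big)=Q_{\xi_\parallel},
\eeq
so that $B=\int_Sp_A\varpi^A$ and $\flx^0_\zeta=\int_Si_\zeta\theta$. On $S$ we have $\nabla^b\delta g_{vb}=-K^{ij}\delta q_{ij}$ and $\nabla_v(g^{ab}\delta g_{ab})=2\,\delta K$. Therefore
\beq
\flx^0_{h\partial_v}=\frac1{16\pi G}\int_Sh\sqrt q\,\big(2\,\delta K+K^{ij}\delta q_{ij}\big).
\eeq
The variation $V_+\Phi$ has $\delta q_{ij}=0$ and $\delta K=K$. Equation \eqref{eq:p} then gives $p_v=-\sqrt q\,K/8\pi G$, and similarly $p_u=\sqrt q\,\bar K/8\pi G$. The charge and flux are
\begin{align}
H_\xi&=\frac1{8\pi G}\int_S\sqrt q\,\big(r(\xi)+U_i\xi^i-K\xi^v+\bar K\xi^u\big),\\
\flx_\zeta&=\frac1{16\pi G}\int_S\sqrt q\,\Big[\zeta^v(K^{ij}-Kq^{ij})-\zeta^u(\bar K^{ij}-\bar Kq^{ij})\Big]\delta q_{ij}.
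\end{align}
The flux has the null Dirichlet form of \cite{CFP} along each light sheet. The charge is the CLP Komar charge corrected by the two expansions, and it is Hamiltonian for every field-independent $\xi$.

\section{Discussion}

We have shown that the ambiguities of the CLP charges can be resolved at the corner itself. The hypersurface and the obstruction to integrability in \cite{Sp22} are features of that particular resolution, and are not forced by the requirement that the charges be unambiguous. Since Hamilton's equation holds exactly, no modified bracket is needed. The construction applies at any derivative order, and it identifies the boost charge with entropy functionals that had been derived by other means.

Several limitations should be kept in mind. We have assumed a covariant Lagrangian and covariant ambiguity terms, which excludes gravitational Chern-Simons terms. The criteria are a prescription, and we do not claim that no other prescription has properties (i)--(v). In particular, the second criterion is conventional, and it can affect $j_i$, $p_A$, and total derivatives in $s$. The rescalings also use the linear structure of the matter fields. We have not shown that they respect internal gauge symmetries or field redefinitions.

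These points suggest further questions. For gauge fields, one could supplement the normal coordinates with a radial gauge and ask whether the internal charges are resolved in the same way. It would also be useful to glue two subregions along $S$ and compare the flow generated by $\ent$ with the non-geometric entropy flows found in \cite{DMR}, since the corner term $\beta$ enters the gluing. Finally, the limit in which $S$ approaches null infinity would test whether the corner charges reproduce the known asymptotic ones.

\end{document}
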